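\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\prob}{\textsc{$\cH$-SCC Deletion}}

\title{A Short Proof that Deletion to $\cH$-free Strong Components\\ is FPT for Rooted Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Directed Feedback Vertex Set} (DFVS) asks for $k$ vertices whose removal leaves no arc inside a strong component. In \prob, the single arc is replaced by a finite family $\cH$ of forbidden subgraphs. Neogi, Ramanujan, Saurabh and Sharma [MFCS 2020] solved this problem in time $2^{O(k^3\log k)}\cdot n^{O(h)}$ when all members of $\cH$ are rooted and have at most $h$ vertices.

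We give a short proof of their theorem that needs only maximum flows and iterative compression. It consists of one lemma about cuts, applied twice, and yields the bound $2^{O(k^2\log k)}\cdot n^{O(h)}$. A separate refinement lowers the dependence on $k$ to $2^{O(k\log k)}$.
\end{abstract}

\section{Introduction}

Chen et al.~\cite{CLLOR} showed that DFVS is fixed-parameter tractable (FPT), with an algorithm that runs in time $2^{O(k\log k)}\cdot n^{O(1)}$ on digraphs with $n$ vertices. Their result has since been extended in several directions. Chitnis et al.~\cite{CCHM} treated the cycles through a prescribed set of vertices. G\"oke, Marx and Mnich treated deletion to strong components that are small or are cycles~\cite{GMM19}, and deletion to digraphs without long cycles~\cite{GMM20}. Neogi et al.~\cite{NRSS} placed DFVS and the two problems of~\cite{GMM19} in a common framework, defined for a fixed finite family $\cH$ of digraphs.

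\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\prob\\[2pt]
\emph{Input:} A digraph $D$ and an integer $k\ge 0$.\\
\emph{Parameter:} $k$.\\
\emph{Task:} Find a set $X$ of at most $k$ vertices such that no member of $\cH$ is a subgraph of a strong component of $D-X$, or report that there is none.
\end{minipage}}
\end{center}

Subgraphs need not be induced. We write $n=|V(D)|$ and let $h$ be the largest order of a member of $\cH$. A digraph is \emph{rooted} if it has a vertex, called a \emph{root}, from which all its vertices can be reached. The main result of Neogi et al.~\cite[Theorem~1]{NRSS} is an algorithm with running time $2^{O(k^3\log k)}\cdot n^{O(h)}$ for families of rooted digraphs. We know of no proof other than the original one. Our purpose is to give a simpler proof, which also gives a better bound.

\begin{theorem}\label{thm:main}
For every finite family $\cH$ of rooted digraphs, \prob{} has a deterministic algorithm with running time $2^{O(k^2\log k)}\cdot n^{O(h)}$.
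\end{theorem}

The proof occupies Sections~\ref{sec:prelim} and~\ref{sec:main}. Section~\ref{sec:fast}, which is not needed for Theorem~\ref{thm:main}, uses the same lemmas more economically. It reaches the $2^{O(k\log k)}$ bound of Chen et al.\ for all rooted families.

\begin{theorem}\label{thm:fast}
The running time in Theorem~\ref{thm:main} can be improved to $2^{O(k\log k)}\cdot n^{O(h)}$.
\end{theorem}

\noindent\textbf{Overview of the proof.}
Call a vertex set a deletion set if its removal leaves no forbidden subgraph in a strong component. Iterative compression supplies a deletion set $W$ of size at most $k+1$. We also use a second, possibly large, deletion set: the set $Z$ of roots of all forbidden subgraphs that lie in a strong component of $D$.

Our cut lemma takes a vertex $v$ and a deletion set $Y$, and lists boundedly many vertices of $Y$ and boundedly many separators. For every solution $X$, either $v$ reaches a listed vertex in $D-X$, or some solution contains a listed separator. We apply it first to $(s,Z)$, where $s$ is a topologically last vertex of $W$ in $D-X$. This gives either a separator to delete or a forbidden subgraph whose root is reachable from $s$. In the second case some vertex $v$ of that subgraph cannot reach $W$, so applying the lemma to $(v,W)$ must give a separator to delete.

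\medskip
\noindent\textbf{Comparison with the original proof.}
Neogi et al.\ guess an ordered partition of $W$ and separate its first part from the rest. They then walk along a chain of minimum separators, looking for a forbidden subgraph on which branching makes progress. This takes extended and auxiliary instances, two pushing lemmas, a separate algorithm for the trivial partition, and a recursion with five cases and a quadratic measure. Separating $s$ from $Z$, rather than from the rest of $W$, makes all of this unnecessary. Since $Z$ and $W$ are both deletion sets, one pushing argument serves for both.

\medskip
\noindent\textbf{Sources of the ideas.}
Iterative compression is due to Reed, Smith and Vetta~\cite{RSV}, and working from the topologically last vertex of $W$ goes back to~\cite{CLLOR}. From~\cite{NRSS} we keep the observation behind their nice solutions, which is our Lemma~\ref{lem:last}, and the idea of pushing a solution towards $W$ from a vertex that cannot reach $W$.

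The cut lemma (Lemma~\ref{lem:cut}) combines two known tools. One is the enumeration of important separators~\cite{Marx,CLL}. The other is a lemma of G\"oke, Marx and Mnich~\cite[Section~3.1]{GMM20}, closely related to Marx's anti-isolation lemma (see~\cite{PW}): any target set has a subset of size $2^{O(k)}$ that stays reachable from a given vertex whenever the target set does, after any $k$ deletions. We prove weaker forms of both by one short recursion and use neither as a black box. In undirected graphs, Jansen, de Kroon and W{\l}odarczyk~\cite{JKW} already branch on a furthest separator between a source and the forbidden subgraphs. Section~\ref{sec:fast} adapts their way of measuring progress.

\section{Preliminaries}\label{sec:prelim}

Paths are directed and may consist of a single vertex. The set of out-neighbours of $v$ is $N^+(v)$, and we often write $v$ for $\{v\}$. Let $A,Y\subseteq V(D)$, not necessarily disjoint. We say that $A$ \emph{reaches} $Y$ if there is an $A$-$Y$ path. We write $R(A,X)$ for the set of vertices that $A$ reaches in $D-X$. A vertex of $X$ neither reaches nor is reached by anything in $D-X$. An \emph{$A$-$Y$ separator} is a vertex set that meets every $A$-$Y$ path; it may contain vertices of $A$ and $Y$. The maximum number of pairwise vertex-disjoint $A$-$Y$ paths is $\lambda(A,Y)$.

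Fix a finite family $\cH$ of rooted digraphs. A \emph{copy} is a subgraph $F$ of $D$ isomorphic to a member of $\cH$, together with a root $r(F)$ of $F$. An \emph{obstruction} is a strongly connected subgraph of $D$ that contains a copy. A \emph{deletion set} is a vertex set that meets every obstruction, and a \emph{solution} is a deletion set of size at most $k$. Solutions are exactly the sets sought in \prob. Members of $\cH$ with more than $n$ vertices can be ignored, so we assume $h\le n$. Then
\begin{equation}\label{eq:h}
h^k\le\max\{k^k,\,n^h\}.
\end{equation}

Let $Z$ be the set of roots of the copies that lie inside a strong component of $D$. For each $z\in Z$, fix one such copy $F_z$ with root $z$. These can be found by brute force in time $n^{O(h)}$.

\begin{observation}\label{obs:Z}
The set $Z$ is a deletion set. If $W$ is any deletion set and $z\in Z$, then every vertex of $F_z$ reaches $W$ in $D$.
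\end{observation}

\begin{proof}
Every obstruction lies in a strong component, so it contains a vertex of $Z$. The strong component containing $F_z$ is an obstruction, so it meets $W$.
\end{proof}

We need Menger's theorem, with the separator chosen as close to $Y$ as possible. This form is standard, but we include the proof.

\begin{lemma}\label{lem:menger}
Given $A,Y\subseteq V(D)$, one can compute in polynomial time $\lambda(A,Y)$ disjoint $A$-$Y$ paths, each meeting $Y$ only in its last vertex, and an $A$-$Y$ separator $C$ consisting of one vertex from each path, such that
\[
\lambda(A\cup N^+(c),Y)>\lambda(A,Y)\qquad\text{for every } c\in C\setminus Y.
\]
\end{lemma}

\begin{proof}
Replace each vertex $v$ by an arc $v^-v^+$ of capacity $1$. Add a source $\sigma$, a sink $\tau$, and arcs of infinite capacity $\sigma a^-$ for $a\in A$, $y^+\tau$ for $y\in Y$, and $u^+v^-$ for each arc $uv$ of $D$. A maximum integral flow gives the paths, which we stop at their first vertex in $Y$. Let $Q$ be the set of nodes that reach $\tau$ in the residual network. The arcs entering $Q$ form a minimum cut. Hence they are the arcs $c^-c^+$, $c\in C$, for a separator $C$ with one vertex on each path.

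Let $c\in C\setminus Y$. A residual path from $c^+$ to $\tau$ stays in $Q$, so it avoids $c^-$ and begins with an arc $c^+u^-$, where $u\in N^+(c)$. Adding the arc $\sigma u^-$ therefore creates an augmenting path.
\end{proof}

\section{The FPT algorithm for rooted families}\label{sec:main}

We first reduce Theorem~\ref{thm:main} to the following branching lemma.

\begin{lemma}\label{lem:branch}
Given $k$, a digraph $D$ that has an obstruction, and a deletion set $W$, one can compute in time $(k+1)^{O(k)}\cdot n^{O(h)}$ a family $\cB$ of at most $2h|W|(k+1)^{2k+1}$ non-empty vertex sets, each of size at most $k$, such that if $D$ has a solution, then some solution contains a member of $\cB$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Insert the vertices of $D$ one at a time, maintaining a solution for the subgraph induced so far. If one of these subgraphs has no solution, then neither has $D$. The previous solution together with the new vertex is a deletion set. So it suffices to solve $n$ instances $(D,k,W)$ that come with a deletion set $W$ of size at most $k+1$.

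If $D$ has no obstruction, return $\emptyset$. Otherwise recurse on $(D-C,\,k-|C|,\,W\setminus C)$ for each $C\in\cB$. If one of these calls returns a set, return its union with $C$; if none does, report that there is no solution. This is correct by Lemma~\ref{lem:branch}. The recursion has depth at most $k$ and branches at most $2h(k+1)^{2k+2}$ ways. The total time is $h^k\cdot 2^{O(k^2\log k)}\cdot n^{O(h)}$, and~\eqref{eq:h} absorbs the factor $h^k$.
\end{proof}

\subsection{The cut lemma}

\begin{definition}
A subgraph $K$ of $D$ is \emph{$Y$-anchored} if each of its vertices reaches $Y$ within $K$. A set $X$ \emph{can be pushed to $C$ towards $Y$} if there is a set $X'\supseteq C$ with $|X'|\le|X|$ that meets every $Y$-anchored subgraph met by $X$.
\end{definition}

If $Y$ is a deletion set, then every obstruction is $Y$-anchored, since it is strongly connected and meets $Y$. This gives the following.

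\begin{observation}\label{obs:push}
If a solution can be pushed to $C$ towards a deletion set, then some solution contains $C$.
\end{observation}

\begin{lemma}\label{lem:push}
Let $C$ be the $A$-$Y$ separator from Lemma~\ref{lem:menger}. If $C\cap R(A,X)=\emptyset$, then $X$ can be pushed to $C$ towards $Y$.
\end{lemma}

\begin{proof}
By assumption, each of the $|C|$ disjoint paths has a vertex of $X$ at or before its vertex of $C$. Choose one such vertex on each path, let $X_0$ be the set of chosen vertices, and put $X'=(X\setminus X_0)\cup C$. Then $|X'|\le|X|$.

Suppose a $Y$-anchored subgraph $K$ meets $X$ but not $X'$. Then $K$ avoids $C$ and contains some $x\in X_0$. As $x\notin C$, it comes strictly before the vertex of $C$ on its path, so $A$ reaches $x$ in $D-C$. Moreover $x$ reaches $Y$ within $K$. Thus $A$ reaches $Y$ in $D-C$, a contradiction.
\end{proof}

\begin{lemma}[Cut lemma]\label{lem:cut}
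Given $k$, a set $Y$ and a vertex $v$ that reaches $Y$ in $D$, one can compute in time $(k+1)^{O(k)}\cdot n^{O(1)}$ a set $E(v,Y)\subseteq Y$ and a family $\cC(v,Y)$ of non-empty sets of size at most $k$ such that, for every $X$ with $|X|\le k$,
\begin{enumerate}
\item[(a)] $v$ reaches $E(v,Y)$ in $D-X$, or
\item[(b)] $X$ can be pushed to some $C\in\cC(v,Y)$ towards $Y$.
\end{enumerate}
Moreover, $|E(v,Y)|\le(k+1)^{k+1}$, and for each $p$ at most $(k+1)^p$ members of $\cC(v,Y)$ have size at most $p$.
\end{lemma}

\begin{proof}
We build a search tree whose nodes are vertex sets, starting from $\{v\}$. At a node $A$, apply Lemma~\ref{lem:menger} to $(A,Y)$ and write $\lambda=\lambda(A,Y)$. Select $\min\{\lambda,k+1\}$ of the paths and put their last vertices into $E(v,Y)$. If $\lambda>k$, the node is a leaf. Otherwise put the separator $C$ into $\cC(v,Y)$, and create a child $A\cup N^+(c)$ for each $c\in C\setminus Y$.

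By Lemma~\ref{lem:menger}, a node at depth $d$ has $\lambda\ge d+1$. So the tree has depth at most $k$, the separators are non-empty, and those of size at most $p$ arise at depth less than $p$. Each node has at most $k$ children, so at most $(k+1)^d$ nodes have depth at most $d$. All the stated bounds follow.

Now let $|X|\le k$, put $R=R(v,X)$, and suppose that (a) fails. Take a deepest node $A$ with $R(A,X)=R$; the starting node has this property. The paths selected at $A$ end outside $R$, so each of them meets $X$. Hence $\lambda\le k$, all the paths were selected, and the separator $C$ of this node is in $\cC(v,Y)$. A vertex of $C\cap Y$ is the last vertex of its path, so it is not in $R$. A vertex $c\in C\setminus Y$ is not in $R$ either, since otherwise the child $A\cup N^+(c)$ would satisfy $R(A\cup N^+(c),X)=R$. Thus $C\cap R=\emptyset$, and Lemma~\ref{lem:push} gives~(b).
\end{proof}

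\subsection{Proof of Lemma~\ref{lem:branch}}

Rootedness enters only through the next lemma.

\begin{lemma}\label{lem:last}
Let $X$ be a deletion set and let $W$ be a non-empty vertex set. There is a vertex $s\in W$ such that every copy $F$ with $r(F)\in R(s,X)$ has a vertex that does not reach $W$ in $D-X$.
\end{lemma}

\begin{proof}
If $W\subseteq X$, any $s\in W$ will do, as $R(s,X)=\emptyset$. Otherwise choose $s\in W\setminus X$ with $R=R(s,X)$ as small as possible. Each $w\in W\cap R$ has $R(w,X)\subseteq R$, hence $R(w,X)=R$, and so $w$ reaches $s$ in $D-X$.

Suppose that $r(F)\in R$ and that every vertex of $F$ reaches $W$ in $D-X$. Then $F$ avoids $X$, and since $F$ is rooted, $V(F)\subseteq R$. So in $D-X$ every vertex of $F$ reaches $W\cap R$, and hence $s$. Therefore $F$ lies in the strong component of $s$ in $D-X$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:branch}]
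Discard from $W$ the vertices that do not reach $Z$. They lie in no obstruction, so $W$ remains a deletion set. It is non-empty because $D$ has an obstruction. Let $\cB$ be the union of the families
\[
\cC(s,Z)\quad\text{and}\quad\cC(v,W),\qquad\text{over all } s\in W,\ z\in E(s,Z),\ v\in V(F_z).
\]
Each such $v$ reaches $W$ by Observation~\ref{obs:Z}, so these families are defined. Lemma~\ref{lem:cut} gives the bounds on the size of $\cB$ and on the running time.

Let $X$ be a solution, and take $s$ from Lemma~\ref{lem:last}. Apply Lemma~\ref{lem:cut} to $(s,Z)$. If (b) holds, then $X$ can be pushed to a member of $\cB$ towards $Z$. Otherwise $R(s,X)$ contains some $z\in E(s,Z)$. By the choice of $s$, some $v\in V(F_z)$ does not reach $W$ in $D-X$. For the pair $(v,W)$, outcome (a) is then impossible, so $X$ can be pushed to a member of $\cB$ towards $W$. Both $Z$ and $W$ are deletion sets, so in either case Observation~\ref{obs:push} applies.
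\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{A faster FPT algorithm}\label{sec:fast}

The algorithm above restarts its search from $s$ after every deletion. To prove Theorem~\ref{thm:fast} we resume the search instead. We keep its current source set $A$, together with a set $U$ of vertices guessed to be unreachable from $A$.

\begin{definition}
A \emph{state} is a tuple $(D,k,W,A,U)$, where $W$ is a deletion set of $D$ and $A,U\subseteq V(D)$. A solution $X$ of $(D,k)$ \emph{fits} the state if
\begin{enumerate}
\item[(i)] $U\cap R(A,X)=\emptyset$, and
\item[(ii)] every copy $F$ with $r(F)\in R(A,X)$ has a vertex that does not reach $W$ in $D-X$.
\end{enumerate}
\end{definition}

On a given state, the procedure computes $Z$ for the current digraph $D$. It returns $\emptyset$ if $Z=\emptyset$, and otherwise fails if $\lambda(A,U)>k$. If neither happens, it sets $Y=U\cup Z$ and $\lambda=\lambda(A,Y)$, and applies Lemma~\ref{lem:menger} to $(A,Y)$. Let $C$ be the separator, and let $E$ consist of the last vertices of $\min\{\lambda,k+1\}$ of the paths. The procedure makes the following recursive calls.
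\begin{description}
\item[Delete.] For all $z\in E\cap Z$, $v\in V(F_z)$ and $B\in\cC(v,W\cup U)$, call
\[
(D-B,\ k-|B|,\ W\setminus B,\ A\setminus B,\ U\setminus B).
\]
\item[Grow.] If $\lambda\le k$, call $(D,\,k,\,W,\,A\cup N^+(c),\,U\cup E)$ for each $c\in C\setminus Y$.
\item[Restart.] If $\lambda\le k$, let $W'=W\setminus(A\cup C)$. Return $C$ if $W'=\emptyset$. Otherwise call $(D-C,\,k-|C|,\,W',\,\{s\},\,\emptyset)$ for each $s\in W'$.
\end{description}
If some call returns a set, the procedure returns that set together with the vertices deleted for the call. Otherwise it fails.

In a Restart step, $W'$ is a deletion set of $D-C$. Indeed, an obstruction in $D-C$ meets both $W$ and $Z$, and it avoids $A$ because $C$ separates $A$ from $Z$. Hence every call is made on a state, and every returned set is a solution.

\begin{lemma}\label{lem:size}
Started on $(D,k_0,W,\emptyset,\emptyset)$ with $|W|\le k_0+1$, the procedure makes $h^{k_0}\cdot 2^{O(k_0\log k_0)}$ calls.
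\end{lemma}

\begin{proof}
Consider one branch of the recursion. It has at most $k_0$ Delete steps, since each removes a vertex. It has at most $k_0+1$ Restart steps, since these decrease $|W\setminus A|$ and no step increases it.

To bound the Grow steps, let $\mu=2k-\lambda(A,U)$. Initially $\mu=2k_0$, and $\mu\ge0$ at every state that makes a call. A Delete step lowers $k$ by $|B|$ and $\lambda(A,U)$ by at most $|B|$. A Restart step lowers $k$ by $|C|$ and $\lambda(A,U)$ by at most $\lambda=|C|$. So neither increases $\mu$. After a Grow step, $\lambda(A,U)$ is at least the old value of $\lambda(A,Y)$, because the paths end in $E$. So this step does not increase $\mu$ either. It also leaves $Y$ unchanged and strictly increases $\lambda(A,Y)$, by Lemma~\ref{lem:menger}. Hence two consecutive Grow steps strictly decrease $\mu$, and the branch has length $O(k_0+1)$.

The sets $B$ deleted along a branch have total size at most $k_0$. So there are $2^{O(k_0+1)}$ possibilities for the sequence of step types and of sizes $|B|$. Given this sequence, a Grow or Restart step has at most $k_0+1$ choices. A Delete step with $|B|=p$ has at most $(k_0+1)\cdot h\cdot(k_0+1)^p$ choices, by Lemma~\ref{lem:cut}. Multiplying these numbers gives the bound.
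\end{proof}

\begin{lemma}\label{lem:complete}
If some solution fits the state, the procedure returns a solution.
\end{lemma}

\begin{proof}
Let $X$ fit the state, put $R=R(A,X)$, and assume $Z\neq\emptyset$. By (i) we have $\lambda(A,U)\le k$. By induction on the recursion, it suffices to show that the procedure returns $C$ or makes a call on a state that some solution fits.

\smallskip
\noindent\textbf{Case 1: some $z\in E$ lies in $R$.}
By (i), $z\in Z$. Some $v\in V(F_z)$ does not reach $W\cup U$ in $D-X$. Indeed, if $F_z$ meets $X$, take $v\in X$. Otherwise $V(F_z)\subseteq R$, so the vertex given by (ii) does not reach $U$ either. By Lemma~\ref{lem:cut}, $X$ can be pushed to some $B\in\cC(v,W\cup U)$ towards $W\cup U$. Let $X'\supseteq B$ be the resulting set.

A set of size at most $k$ is a solution that fits the state exactly when it meets all of the following subgraphs:
\begin{itemize}
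\item every obstruction;
\item every $A$-$U$ path;
\item every union of a copy $F$, a path from $A$ to $r(F)$, and a path to $W$ from each vertex of $F$.
\end{itemize}
All these subgraphs are $(W\cup U)$-anchored. So $X'$ fits the state, and $X'\setminus B$ fits the Delete call for $B$.

\smallskip
\noindent\textbf{Case 2: $E\cap R=\emptyset$.}
Every path ending in $E$ from $A$ meets $X$. Hence $\lambda\le k$, and $C\cap Y\subseteq E$ is disjoint from $R$. If some $c\in C\setminus Y$ lies in $R$, then $R(A\cup N^+(c),X)=R$, so $X$ fits the Grow call for $c$. Otherwise $C\cap R=\emptyset$. As $Y\supseteq Z$ is a deletion set, Lemma~\ref{lem:push} and Observation~\ref{obs:push} give a solution $X'\supseteq C$. If $W'=\emptyset$, the procedure returns $C$. If not, Lemma~\ref{lem:last}, applied to $X'\setminus C$ and $W'$ in $D-C$, shows that $X'\setminus C$ fits one of the Restart calls.
\end{proof}

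\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Use iterative compression as before, and run the procedure on $(D,k,W,\emptyset,\emptyset)$. Every solution fits this state, so the algorithm is correct by Lemma~\ref{lem:complete}. Each call computes $Z$ and the copies $F_z$, and otherwise takes time $2^{O(k\log k)}\cdot n^{O(1)}$. Lemma~\ref{lem:size} and~\eqref{eq:h} give the bound.
\end{proof}

\section{Conclusions}

The theorem of Neogi et al.\ follows from one cut lemma, applied once towards the roots of the forbidden subgraphs and once towards the set supplied by iterative compression.

Our algorithms access $\cH$ only to find $Z$ and the copies $F_z$. Whenever this can be done in polynomial time, the algorithm of Section~\ref{sec:fast} runs in time $2^{O(k(\log k+\log h))}\cdot n^{O(1)}$. This is the case when $\cH$ is a single out-star, and when it consists of all arborescences on $h$ vertices. We thus also recover the bounds that Neogi et al.\ obtain by separate algorithms for deletion to 1-out-regular strong components and to strong components of bounded size~\cite[Theorems~4 and~5]{NRSS}. A bound of $2^{o(k\log k)}\cdot n^{O(h)}$ for all rooted families would in particular give such a bound for DFVS.

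\end{document}
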